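\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\ori}{or}
\DeclareMathOperator{\Out}{Out}
\def\O{\mathscr O}
\def\F{\mathscr F}
\def\CC{\mathscr C}
\def\HH{\mathscr H}
\def\SSS{\mathscr S}
\def\M{\mathscr M}
\newcommand{\abs}[1]{{\lvert#1\rvert}}
\newcommand{\Comm}{\mathscr{C}\!\mathit{omm}}
\newcommand{\Lie}{\mathscr{L}\!\mathit{ie}}

\begin{document}
\title{Koszul and Verdier duality for graphs: a proof by Stokes' formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
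We give a short proof of the theorem of Lazarev and Voronov that
Verdier duality on the moduli space of graphs exchanges the sheaves
attached to a cyclic operad and to its dg-dual. The isomorphism is an
explicit chain map, integration of forms over cells, and the
orientation twist and the degree shift are read off from one short
exact sequence. The same proof applies to ribbon graphs.
\end{abstract}

\maketitle

\section*{Introduction}

A cyclic operad $\O$ determines a complex of sheaves $\F^\O$ on the
moduli space $Y_n$ of metric graphs of rank $n$, whose compactly
supported cohomology is a version of Kontsevich's graph cohomology.
A.~Lazarev and A.~A.~Voronov \cite[Theorems 3.9 and 4.4]{LV} identified
its Verdier dual, for both ordinary and ribbon graphs:
\[
D\F^\O\cong\F^{D\O}\otimes\HH[3n-4].
\]
Here $D\O$ is the dg-dual operad and $\HH$ is a local system of rank
one; see Remark~\ref{shift} about the sign of the shift. The prototype,
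for spaces of trees, is due to V.~Ginzburg and M.~Kapranov \cite{GK}.

The proof in \cite{LV} computes both sides on a compactification of
$Y_n$. For the left-hand side it uses \v Cech complexes, the comparison
theorem for constructible derived categories
\cite[Theorem 8.1.10]{KS}, and equivariant derived categories, adapted
to the infinite stabilizers at the boundary. For the right-hand side it
uses a chain of determinant identities, which has to be compatible with
the differentials. H.~Yu's extension to modular operads \cite{Yu}, the
only other proof we know, takes the same route.

In this note we write down the duality pairing instead, and none of
those tools is needed. The sheaf $\F^\O$ is assembled from constant
sheaves on open cells. Since $D\O$ is free, $\F^{D\O}$ is assembled from
constant sheaves on closed cells. Closed cells can be integrated over;
by Stokes' formula this gives a chain map to $D\F^\O$, and it is a
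quasi-isomorphism because it is one for each cell. As for signs, the
differential of $D\O$ and the boundary of a cell turn out to be interior
products with the same linear form. This yields Theorems~\ref{main}
and~\ref{ribbon}. Beyond the cell structure of the moduli spaces, we
assume only the construction of the Verdier dual by c-soft resolutions,
Stokes' formula for a simplex, and the groups $H_c^\bullet(\mathbb R^p)$.

Several ingredients are borrowed. Piecewise polynomial forms are
Sullivan's \cite{Sul}, and Brown \cite{Br} has applied Stokes' formula on
cells of metric graphs to the study of graph homology. As an abstract
isomorphism, Proposition~\ref{integration} is the known cellular
description of the Verdier dual, see \cite{Sh,GK,LV,Cur}; we prove it
directly. From \cite{LV} we keep the observation that inserting trees
at the vertices of a graph lists the cells adjacent to its cell. The
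isomorphism of lines \eqref{lines} is a form of
\cite[Proposition 2]{CV}, cf.\ also \cite[Section 4]{GeK2}; the point of
our derivation is that it visibly commutes with the differentials.

\begin{notation}
The ground field $k$ has characteristic zero. All complexes are bounded
and graded cohomologically, a chain complex being regraded by
$V^i=V_{-i}$. We put $V[1]^i=V^{i+1}$, write $V^*$ for the dual
complex, and use the Koszul sign rule. For a locally closed subset $Z$
of a space, $V_Z$ is the constant sheaf on $Z$ with stalk $V$, extended
by zero.

For a finite-dimensional vector space $V$, let $\Det V$ be its top
exterior power, placed in degree $-\dim V$. A nonzero linear form $\xi$
on $V$ defines a map of degree one,
\[
\partial_\xi\colon\Det V\to\Det(\ker\xi),
\]
the interior product with $-\xi$. Over $\mathbb R$ this is the usual
rule for orienting the boundary of the half-space $\xi\ge0$. For a
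finite set $S=\{s_0,\dots,s_p\}$ we put
\[
W(S)=\Big\{x\in k^S:\sum_{s\in S}x_s=0\Big\},\qquad
[s_0\dots s_p]=(s_1-s_0)\wedge\dots\wedge(s_p-s_0)\in\Det W(S).
\]
\end{notation}

\section{Verdier duality by integration}
\label{verdier}

We recall the construction of the Verdier dual on a locally compact
space of finite dimension \cite[Chapter V, \S7]{Bor},
\cite[\S\S2.5, 3.1]{KS}. If $\F\to\SSS$ is a quasi-isomorphism to a
bounded complex of c-soft sheaves, then $D\F$ is the complex of sheaves
\[
\SSS^\dagger\colon U\mapsto\Gamma_c(U,\SSS)^*.
\]
The functor $\Gamma_c$ is exact on c-soft sheaves. A sheaf is c-soft if
it is a module over a sheaf of rings with \emph{cutoffs}: for each
compact subset $K$ of an open set $U$, there is a section with compact
support in $U$ which equals $1$ near $K$.

Let $X$ be the complement of a subcomplex in a finite-dimensional
simplicial complex. We call the open simplices contained in $X$
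\emph{cells}, and assume that each of them is a face of only finitely
many others. Write $\bar\tau$ for the closure of a cell $\tau$ in $X$,
and $\sigma\le\tau$ if $\sigma\subset\bar\tau$. If $\tau$ has vertex set
$E$, put $\ori(\tau)=\Det W(E)$. An orientation of $\tau$ is a generator
$o=[e_0\dots e_p]$ of this line, and $\partial_{x_e}o$ is the boundary
orientation of the facet $\tau/e$ opposite to $e\in E$.

Let $\Omega_m$ be the sheaf on $X$ of families of differential forms,
one on each closed simplex of the $m$th barycentric subdivision, which
agree on common faces and are locally polynomial with rational
coefficients in the barycentric coordinates. Put
$\Omega=k\otimes_{\mathbb Q}\varinjlim\Omega_m$. A rational polynomial
has a rational integral over a rational simplex. So a compactly
supported form $\omega$ of this kind on $\bar\tau$ has an integral in
$k$, taken to be zero unless $\deg\omega=\dim\tau$. Stokes' formula reads
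\begin{equation}\label{stokes}
\int_{(\tau,o)}d\omega=\sum_e\int_{(\tau/e,\,\partial_{x_e}o)}\omega.
\end{equation}
Here and below the sum is over the facets which lie in $X$.

\begin{lemma}\label{forms}
For any complex of sheaves $\F$ on $X$, the map $\F\to\F\otimes\Omega$
is a c-soft resolution. If $C$ is a nonempty convex open subset of an
oriented $p$-cell, then $\int\colon\Gamma_c(C,\Omega|_C)\to k[-p]$ is a
quasi-isomorphism.
\end{lemma}

\begin{proof}
A germ of $\Omega_m$ at $x$ is a compatible family of polynomial forms
on the closed simplices containing $x$. These simplices have a common
vertex, and the radial homotopy operator centered there preserves such
families. Hence $\Omega$ resolves $k$. To get a cutoff for $K\subset U$,
take $m$ large and interpolate linearly the value $1$ at the vertices of
the simplices meeting $K$ and the value $0$ at all other vertices. This
proves the first claim.

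The same arguments apply to the complex $\Omega_C$ of piecewise
polynomial forms on $C$ itself. Thus the pullback $\Omega|_C\to\Omega_C$
is a map of c-soft resolutions of $k$, and both compute
$H^\bullet_c(C,k)\cong k[-p]$. A cutoff times $dx_1\cdots dx_p$ is a
cocycle of $\Gamma_c(C,\Omega_C)$ with nonzero integral.
\end{proof}

\begin{defi}
A \emph{system} $A$ on $X$ consists of finite-dimensional complexes
$A(\tau)$, lying in a fixed range of degrees, and chain maps
$A(\tau)\to A(\sigma)$ for $\sigma\le\tau$, compatible with composition.
We write $a_e$ for the image of $a\in A(\tau)$ in $A(\tau/e)$. A system
gives two complexes of sheaves:
\begin{enumerate}
\item the complex $\F_A$, which is constant with stalk $A(\sigma)^*$ on
each cell $\sigma$ and has the dual maps $A(\sigma)^*\to A(\tau)^*$ as
its generization maps;
\item the complex
$\CC_A=\bigoplus_\tau\big(\ori(\tau)\otimes A(\tau)\big)_{\bar\tau}$,
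with differential
\[
d(o\otimes a)=\sum_e\partial_{x_e}o\otimes a_e+(-1)^{\dim\tau}o\otimes da,
\]
where the term indexed by $e$ is restricted to the closure of $\tau/e$.
\end{enumerate}
\end{defi}

Let $U\subset X$ be open, let $\alpha\in\Gamma_c(U,\F_A\otimes\Omega)$,
and let $a\colon U\cap\bar\tau\to A(\tau)$ be locally constant. On each
face $\sigma\le\tau$, pair the image of $a$ in $A(\sigma)$ with the
coefficients of $\alpha$. This gives a compactly supported form
$(a,\alpha)$ on $\bar\tau$, whose pullback to the closure of $\tau/e$ is
$(a_e,\alpha)$. With $p=\dim\tau$, set
\begin{equation}\label{pairing}
\langle o\otimes a,\alpha\rangle=\epsilon_p\int_{(\tau,o)}(a,\alpha),
\qquad\epsilon_p=(-1)^{p(p-1)/2}.
\end{equation}
A general section of $\CC_A$ is paired with $\alpha$ by summing over
$\tau$; only finitely many terms are nonzero.

\begin{prop}\label{integration}
The pairing \eqref{pairing} defines a quasi-isomorphism
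$\CC_A\to(\F_A\otimes\Omega)^\dagger=D\F_A$.
\end{prop}

\begin{proof}
The map clearly commutes with restriction to smaller open sets. Since
$d(a,\alpha)=(da,\alpha)+(-1)^{\abs a}(a,d\alpha)$ and
$(-1)^p\epsilon_p=-\epsilon_{p-1}$, for $c=o\otimes a$ we have
\[
\langle dc,\alpha\rangle+(-1)^{\abs c}\langle c,d\alpha\rangle
=\epsilon_{p-1}\Big(\sum_e\int_{(\tau/e,\,\partial_{x_e}o)}(a,\alpha)
-\int_{(\tau,o)}d(a,\alpha)\Big)=0
\]
by \eqref{stokes}. So it is a chain map.

Now let $U$ be a small ball, in barycentric coordinates, around a point
of $X$. It meets finitely many cells $\tau$, and its intersections with
$\tau$ and $\bar\tau$ are convex. Such balls form a basis, so it suffices
to consider sections over $U$. Filter $\CC_A$ by the sums over the cells
of dimension $\le p$, and $\F_A$ by the subsheaves of sections vanishing
on those cells. Corresponding terms of the two finite filtrations pair
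to zero. On the graded pieces we get the direct sum, over the cells
$\tau$ meeting $U$, of the pairings of
\[
\ori(\tau)\otimes A(\tau)\qquad\text{with}\qquad
A(\tau)^*\otimes\Gamma_c(U\cap\tau,\Omega|_{U\cap\tau})
\]
given by evaluation and integration. These are perfect on cohomology by
Lemma~\ref{forms}.
\end{proof}

\section{Passing to the quotient}

Suppose that a group $G$ acts simplicially on $X$, with finite
stabilizers of cells, and let $\pi\colon X\to Y=X/G$ be the projection.
The space $Y$ has a basis of open sets $V=U/G_x$ with
$\pi^{-1}V=G\times_{G_x}U$, where $U$ is a small ball around $x\in X$.
An equivariant sheaf $\F$ on $X$ gives the sheaf $\F^G=(\pi_*\F)^G$ on
$Y$. Its stalks are $(\F_x)^{G_x}$, so the functor $\F\mapsto\F^G$ is
exact.

\begin{prop}\label{quotient}
For a $G$-equivariant system $A$, the map of
Proposition~\ref{integration} is equivariant and induces a
quasi-isomorphism $\CC_A^G\to D(\F_A^G)$ on $Y$.
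\end{prop}

\begin{proof}
Put $\SSS=\F_A\otimes\Omega$. Formula \eqref{pairing} involves no
choices, so it is equivariant, and by exactness
$\CC_A^G\to(\SSS^\dagger)^G$ and $\F_A^G\to\SSS^G$ are
quasi-isomorphisms. The complex $\SSS^G$ is c-soft, since a cutoff $\phi$
on $X$ gives the cutoff $1-\prod_{g}(1-g\phi)$ on $Y$. It remains to
identify $(\SSS^G)^\dagger$ with $(\SSS^\dagger)^G$. For this, dualize the
map
\[
\Gamma_c(\pi^{-1}V,\SSS)_G\to\Gamma_c(V,\SSS^G),\qquad
\alpha\mapsto\sum_{g\in G}g\alpha,
\]
which is natural in $V$. For $V=U/G_x$ it is the norm map from the
coinvariants to the invariants of the finite group $G_x$ in
$\Gamma_c(U,\SSS)$, hence an isomorphism.
\end{proof}

\section{Cyclic operads and spaces of metric graphs}

\subsection{The dg-dual operad}
Graphs are finite and connected, and all their vertices have valence at
least three. Trees obey the same rule but also have labeled leaves,
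which are half-edges and do not count as edges. We write $E(\Gamma)$ for
the set of edges and $H(v)$ for the set of half-edges at a vertex $v$.

As in \cite{LV}, let $\O$ be a cyclic dg-operad with $\O(1)=k$ and
finite-dimensional components. We denote its value on a finite set $S$
by $\O((S))$. For a graph or tree $\Gamma$, put
$\Gamma^\O=\bigotimes_v\O((H(v)))$. Composition along an edge $e$ which
is not a loop is a chain map
$\circ_e\colon\Gamma^\O\to(\Gamma/e)^\O$.

The dg-dual is built from the shifted suspension
$S\mapsto L(S)\otimes\O((S))$, written $\mathfrak s\O[-1]$ in \cite{LV}.
Here $L(S)$ is the sign representation of the permutations of $S$, placed
in degree $\abs S-3$. We realize it as $L(S)=\Det W(S)[4-2\abs S]$. Then
\begin{equation}\label{L}
\Gamma^L:=\bigotimes_vL(H(v))
=(\Det W_\Gamma)\Big[\sum_v\big(4-2\abs{H(v)}\big)\Big],
\qquad\text{where }W_\Gamma=\bigoplus_vW(H(v)).
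\end{equation}
An edge $e=\{h,h'\}$ defines the linear form $\xi_e=x_h+x_{h'}$ on
$W_\Gamma$. If $e$ is not a loop, forgetting $x_h$ and $x_{h'}$
identifies $\ker\xi_e$ with $W_{\Gamma/e}$. The shift in \eqref{L} is
even and is the same for $\Gamma$ and $\Gamma/e$, so we get a map
$\partial_{\xi_e}\colon\Gamma^L\to(\Gamma/e)^L$ of degree one. Being an
interior product, it acts only on the two factors at the ends of $e$.

\begin{defi}[\cite{GK,GeK1}]\label{dual}
For $\abs S\ge3$, the component $D\O((S))$ of the \emph{dg-dual operad}
is the dual of the complex $\bigoplus_TT^L\otimes T^\O$, where $T$ runs
over the isomorphism classes of trees with set of leaves $S$. The
differential of this complex is the internal one plus
$\sum_e\partial_{\xi_e}\otimes\circ_e$. Composition in $D\O$ is grafting
of decorated trees.
\end{defi}

\begin{rem}
In coordinates, $\partial_{\xi_e}$ is the familiar rule for composing
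sign representations:
\[
[h\,a_1\dots a_p]\otimes[h'\,b_1\dots b_q]\mapsto
[a_1\dots a_p\,b_1\dots b_q].
\]
The choice of sign convention is immaterial. Another one multiplies this
map, for vertices of valences $i+2$ and $j+2$, by a sign $c(i,j)$. The
equation $d^2=0$ forces $c(i,j)c(i+j,1)=c(i,j+1)c(j,1)$. By induction on
$j$, we get $c(i,j)=f(i+j)/(f(i)f(j))$ with
$f(i)=\prod_{0<m<i}c(m,1)$. Rescaling $L$ by $f$ then identifies the two
versions of $D\O$.
\end{rem}

\subsection{Metric graphs}
For $n\ge2$, let $X_n$ be Outer space, the space of marked metric graphs
of rank $n$ and total length one \cite{CulV}, \cite[Appendix]{Hat}. It is
a space of the kind considered in Section~\ref{verdier}, with one cell
$\tau$ for each marked graph $\Gamma_\tau$. The barycentric coordinates
on $\tau$ are the edge lengths, and the faces of $\tau$ in $X_n$ arise by
contracting forests. Conversely, the cells $\tau\ge\sigma$ correspond
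bijectively to the ways of replacing each vertex $v$ of $\Gamma_\sigma$
by a tree $T_v$ with set of leaves $H(v)$. The group $\Out(F_n)$ acts
with finite stabilizers and finitely many orbits of cells, and
$Y_n=X_n/\Out(F_n)$.

\begin{defi}
The equivariant complex $\F^\O$ is $\F_A$ for the system
$A(\tau)=\Gamma_\tau^\O$, whose maps are the operad compositions. The
equivariant local system $\HH$ has stalk
$(\Lambda^nH_1(\Gamma_\tau,k))^*$ on $\tau$, in degree zero.
\end{defi}

Equivariant sheaves on $X_n$ are the sheaves on the orbispace $Y_n$. They
give sheaves on the topological space $Y_n$ by taking invariants, tensor
products being formed first. The theorem holds in both senses.

\begin{theorem}[Lazarev--Voronov]\label{main}
Integration defines a canonical $\Out(F_n)$-equivariant quasi-isomorphism
on $X_n$, and a canonical isomorphism in the derived category of sheaves
on $Y_n$,
\[
\F^{D\O}\otimes\HH[3n-4]\xrightarrow{\ \sim\ }D\F^\O.
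\]
\end{theorem}

\begin{proof}
By Propositions~\ref{integration} and~\ref{quotient}, it is enough to
identify the left-hand side, equivariantly, with $\CC_A$ for
$A(\tau)=\Gamma_\tau^\O$.

The stalk of $\F^{D\O}$ on a cell $\sigma$ is
$\bigotimes_v\bigoplus_{T_v}T_v^L\otimes T_v^\O
=\bigoplus_{\tau\ge\sigma}\Gamma_\tau^L\otimes\Gamma_\tau^\O$.
The generization map to a cell $\sigma'\ge\sigma$ is dual to grafting, so
it is the projection onto the summands with $\tau\ge\sigma'$. In other
words,
\begin{equation}\label{closed}
\F^{D\O}=\bigoplus_\tau\big(\Gamma_\tau^L\otimes\Gamma_\tau^\O\big)_{\bar\tau}.
\end{equation}
The differential is the internal one plus
$\sum_e\partial_{\xi_e}\otimes\circ_e$, with the term indexed by $e$
restricted to the closure of $\tau/e$. Indeed, $\sigma\le\tau/e$ exactly
when $e$ is an edge of one of the trees $T_v$.

For $\Gamma=\Gamma_\tau$, consider the sequence
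\begin{equation}\label{sequence}
0\longrightarrow H_1(\Gamma,k)\longrightarrow W_\Gamma
\xrightarrow{\ (\xi_e)_e\ }W(E(\Gamma))\longrightarrow0.
\end{equation}
The kernel of $(\xi_e)_e$ consists of the functions on half-edges which
are antisymmetric on each edge and sum to zero at each vertex. These are
the $1$-cycles. If $\Gamma$ has $N$ edges, it has $N-n+1$ vertices, so
$\dim W_\Gamma=n+(N-1)$ and the map is onto. Thus \eqref{sequence} is
exact, and
\[
\Det W_\Gamma\cong\ori(\tau)\otimes\Det H_1(\Gamma,k),\qquad
\tilde o\wedge z\mapsto o\otimes z,
\]
where $\tilde o$ is any lift of $o$. The shift in \eqref{L} is
$4\chi(\Gamma)=4-4n$, and $\Det H_1(\Gamma,k)=\Lambda^nH_1(\Gamma,k)[n]$.
Therefore
\begin{equation}\label{lines}
\Gamma_\tau^L\otimes\HH[3n-4]\cong\ori(\tau).
\end{equation}

If $e$ is not a loop, the sequence \eqref{sequence} for $\Gamma/e$ is cut
out of the one for $\Gamma$ by the equations $\xi_e=0$ and $x_e=0$. The
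form $\xi_e$ is the pullback of $x_e$ and vanishes on cycles. Hence
$\partial_{\xi_e}(\tilde o\wedge z)=\widetilde{\partial_{x_e}o}\wedge z$,
that is, \eqref{lines} carries $\partial_{\xi_e}$ to $\partial_{x_e}$.
So tensoring \eqref{closed} with $\HH[3n-4]$ gives $\CC_A$, differential
included. All these identifications are natural under isomorphisms of
graphs, hence equivariant.
\end{proof}

\begin{rem}\label{shift}
The arXiv version of \cite{LV} prints the shift as $[4-3n]$, and
similarly for ribbon graphs. With the convention $V[1]^i=V^{i+1}$, used
there as well as here, the sign has to be reversed: on a top cell, which
has dimension $3n-4$, the dual of the constant sheaf lies in degree
$4-3n$. The computation in \cite{LV} also gives the shift stated above.
\end{rem}

\begin{cor}
If $\O$ is a cyclic Koszul operad with Koszul dual $\O^!$, then
$D\F^\O\cong\F^{\O^!}\otimes\HH[3n-4]$. In particular,
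$\F^{\Lie}\otimes\HH[3n-4]$ is the dualizing complex of $Y_n$.
\end{cor}

\begin{proof}
By the K\"unneth formula, the quasi-isomorphism $D\O\to\O^!$ induces a
quasi-isomorphism $\F^{\O^!}\to\F^{D\O}$. The sheaf $\F^{\Comm}$ is
constant, and $\Comm$ is Koszul with dual $\Lie$ \cite{GK}.
\end{proof}

\section{Ribbon graphs}

Now let $\O$ be a non-$\Sigma$ cyclic dg-operad, again with $\O(1)=k$ and
finite-dimensional components. The complexes $\O((S))$ are then defined
for cyclically ordered sets $S$, and $\Gamma^\O$ is defined for ribbon
graphs and planar trees. The operad $D\O$ is given by
Definition~\ref{dual} with $T$ planar.

Fix $g\ge0$ and $b\ge1$ with $2-2g-b<0$, and let $X$ be the space of
marked metric ribbon graphs of genus $g$ and total length one with $b$
boundary components. It is the complement, in the arc complex, of the
subcomplex of arc systems which do not fill the surface \cite{Har}. Its
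cells are described as for Outer space, with planar trees $T_v$. Let $G$
be the mapping class group, which may either fix the boundary components
or permute them. It acts with finite stabilizers and finitely many orbits
of cells. Put $\M_{g,b}=X/G$, and define $\F^\O$ and $\HH$ as before.

\begin{theorem}[Lazarev--Voronov]\label{ribbon}
Integration defines a canonical $G$-equivariant quasi-isomorphism on $X$,
and a canonical isomorphism in the derived category of sheaves on
$\M_{g,b}$,
\[
\F^{D\O}\otimes\HH[6g+3b-7]\xrightarrow{\ \sim\ }D\F^\O.
\]
\end{theorem}

\begin{proof}
Families of planar trees index both the summands of the stalk of
$\F^{D\O}$ on $\sigma$ and the cells $\tau\ge\sigma$, so \eqref{closed}
holds. The rest of the proof of Theorem~\ref{main} involves only the
underlying graphs. Their rank is $n=2g+b-1$, whence $3n-4=6g+3b-7$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bor} A.~Borel et al., \emph{Intersection cohomology}, Progr.
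Math. 50, Birkh\"auser, 1984.

\bibitem{Br} F.~Brown, \emph{Invariant differential forms on complexes of
graphs and Feynman integrals}, SIGMA \textbf{17} (2021), Paper 103.

\bibitem{CV} J.~Conant and K.~Vogtmann, \emph{On a theorem of
Kontsevich}, Algebr. Geom. Topol. \textbf{3} (2003), 1167--1224.

\bibitem{CulV} M.~Culler and K.~Vogtmann, \emph{Moduli of graphs and
automorphisms of free groups}, Invent. Math. \textbf{84} (1986), 91--119.

\bibitem{Cur} J.~Curry, \emph{Dualities between cellular sheaves and
cosheaves}, arXiv:1607.06942.

\bibitem{GeK1} E.~Getzler and M.~Kapranov, \emph{Cyclic operads and
cyclic homology}, in: Geometry, topology, and physics, International
Press, 1995, 167--201.

\bibitem{GeK2} E.~Getzler and M.~Kapranov, \emph{Modular operads},
Compositio Math. \textbf{110} (1998), 65--126.

\bibitem{GK} V.~Ginzburg and M.~Kapranov, \emph{Koszul duality for
operads}, Duke Math. J. \textbf{76} (1994), 203--272.

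\bibitem{Har} J.~Harer, \emph{The virtual cohomological dimension of the
mapping class group of an orientable surface}, Invent. Math. \textbf{84}
(1986), 157--176.

\bibitem{Hat} A.~Hatcher, \emph{Homological stability for automorphism
groups of free groups}, Comment. Math. Helv. \textbf{70} (1995), 39--62.

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds},
Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem{LV} A.~Lazarev and A.~A.~Voronov, \emph{Graph homology: Koszul
and Verdier duality}, Adv. Math. \textbf{218} (2008), 1878--1894. We
refer to the version arXiv:math/0702313 of February 2007.

\bibitem{Sh} A.~Shepard, \emph{A cellular description of the derived
category of a stratified space}, Ph.D. thesis, Brown University, 1985.

\bibitem{Sul} D.~Sullivan, \emph{Infinitesimal computations in topology},
Publ. Math. IH\'ES \textbf{47} (1977), 269--331.

\bibitem{Yu} H.~Yu, \emph{The equivalence between Feynman transform and
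Verdier duality}, arXiv:1610.09439.

\end{thebibliography}
\end{document}
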